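\documentclass[prb,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Prediction of Potential Energy Surface from a Single Structure\\ at Any Temperature, with or without Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential energy surface (PES) of an alloy can be estimated from its measured structure by a linear map built from the covariance of the configurational density of states. This map is a high-temperature approximation, and it presumes equilibrium. We prove that neither restriction is needed when one atomic configuration of $N$ sites is observed. For $g$ multibody interactions in a multicomponent alloy at fixed composition, a convex fit to virtual atomic exchanges has mean-square error $O((g+D)/N)$ per site at every positive temperature. Here $D$ is bounded by the rate of entropy production and vanishes in equilibrium. The bound holds for exchange energies with no restriction on the interaction range. Under a sparsity condition it also holds for the interactions themselves, wherever the species are mixed on the scale of an exchange, and its order is then optimal. Annealing for a time $t$ from any initial state gives $D/N=O(1/t)$ on average over the observation time, however slowly the crystal equilibrates.
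\end{abstract}

\maketitle

\section{Introduction}

Consider a crystal whose $N$ sites are occupied by $q\ge2$ species at fixed concentrations $\pi_\alpha>0$, and let $\Omega$ be the set of its configurations $\sigma$. We measure the potential energy surface (PES) in units of $k_{\rm B}T$, include the vibrational free energy in it, and expand it in $g$ cluster functions,\cite{sdg} $U=U_\theta=\sum_{r=1}^g\theta_rh_r$. The equilibrium structure is described by the canonical averages
\begin{equation}
H_r=\sum_{\sigma\in\Omega}h_r(\sigma)\mu(\sigma),\qquad
\mu(\sigma)=\frac{e^{-U(\sigma)}}{\sum_{\sigma'\in\Omega}e^{-U(\sigma')}} .
\end{equation}
They define a map $\Gamma:\theta\mapsto H$, and the inverse problem is to recover $\theta$ from a measured structure.

When the configurational density of states (CDOS) is nearly Gaussian, $\Gamma$ is nearly linear. Yuge\cite{yuge} proposed to construct it from the covariance matrix of the CDOS, and found numerically that this reduces the error in small cells. The construction needs no thermodynamic simulation, but it remains a high-temperature approximation. Another route, due to Gerold and Kern,\cite{gk} requires that virtual exchanges of atoms leave the correlations unchanged on average. In statistical terms this is a version of Besag's pseudo-likelihood,\cite{besag} whose exchange form has also been used for random permutations.\cite{perm}

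Rigorous results for a single configuration mostly concern equilibrium without a composition constraint. They cover fixed finite-range models as $N\to\infty$,\cite{cj} and a known Ising interaction of unknown strength.\cite{chatterjee} The closest result is that of Dagan, Daskalakis, Dikkala and Kandiros.\cite{dddk} For a $g$-parameter family of binary \emph{pair} interactions of any range, they bound the squared error of the coupling matrix by $O(g\log N)$ at any temperature. The single-sample results known to us for multibody interactions of arbitrary range take the interaction as known up to one scalar.\cite{ddp,msb,msw} Learning from metastable states has been established for classical\cite{meta} and quantum\cite{quantum} systems, using many independent samples. A measured alloy, however, is one sample, has multibody interactions and a fixed composition, and at low temperature is seldom in equilibrium.

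Here we treat these four features together. We prove that the virtual-exchange estimate has total squared error $O(g+D)$, where $D$ measures the violation of detailed balance, and that no method achieves a smaller order in general. The estimator is the classical one with a bound imposed on the interactions; the contribution is the error bound. We then apply the bound to annealed specimens and to truncated cluster expansions.

\section{Derivation and Discussions}

Each $h_r$ is a given sum of terms, and each term is a function of the species on a cluster $A$ of at most $k$ sites. For any such sum $F=\sum_AF_A$ we define the \emph{width}
\begin{equation}
\|F\|=\max_i\sum_{A\ni i}\max|F_A| .
\end{equation}
We assume that $\|U_\theta\|>0$ for $\theta\ne0$, and that a bound $w\ge1$ on the width of the true PES is known. Since $w$ may be arbitrarily large, every positive temperature is covered, including critical points and two-phase regions. Translation symmetry is not assumed. Throughout, $C$ and $c$ denote positive constants that depend only on $k$ and $w$ and may change from line to line.

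Let $\E_\pi$ be the average over the random alloy, in which sites are occupied independently with probabilities $\pi_\alpha$, and let $\E_i$ be the same average over site $i$ alone. The functions $F^A=\prod_{i\in A}(1-\E_i)\prod_{i\notin A}\E_i\,F$ are the orthogonal cluster components of $F$. We put
\begin{equation}
\label{eq:xi}
\Xi(F)=\sum_{|A|\ge2}\E_\pi (F^A)^2,\qquad \Xi(U_\theta)=\theta^{\rm T}\bm\Xi\,\theta .
\end{equation}
The matrix $\bm\Xi$ is the covariance of the $h_r$ with the point terms removed. For short-range periodic models it is the large-cell form of the CDOS covariance at fixed composition.

In this notation the map of Ref.~\onlinecite{yuge} is $H-\langle h\rangle_{\rm CDOS}\simeq-\bm\Xi\theta$, up to a prefactor that tends to one in large cells. Its error does not vanish as $N\to\infty$. For example, an equiatomic chain with $U=\theta\sum_i\sigma_i\sigma_{i+1}$ has limiting neighbor correlation $-\tanh\theta$, so the linear map returns $\tanh\theta$ in place of $\theta$.

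To remove this error, choose a graph $G$ on the sites in which every site has $z\ge1$ neighbors. Its bonds specify the virtual exchanges, and it may be local or complete. Let $\sigma^b$ be $\sigma$ with the two atoms on bond $b$ exchanged, and write $\nabla_bF(\sigma)=F(\sigma^b)-F(\sigma)$. Given the measured $\sigma$, we take $\hat U=U_{\hat\theta}$, where $\hat\theta$ minimizes
\begin{equation}
\label{eq:est}
\Phi(\theta')=\frac1z\sum_{b\in G}\log\left(1+e^{-\nabla_bU_{\theta'}(\sigma)}\right)
\quad\text{subject to}\quad\|U_{\theta'}\|\le w .
\end{equation}
This is a convex problem of size polynomial in $N$, $g$ and $q^k$. It involves no partition function and no simulation.

The measured configuration may have any probability distribution $\nu$ on $\Omega$. With $\varphi=\nu/\mu$, define
\begin{equation}
\label{eq:QD}
Q_\sigma(F)=\frac1z\sum_{b\in G}[\nabla_bF(\sigma)]^2,\qquad
D(\nu)=\frac1z\sum_{b\in G}\E_\mu\left(\nabla_b\sqrt\varphi\right)^2 .
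\end{equation}
There are $Nz/2$ bonds, so $2Q_\sigma(\hat U-U)/N$ is the mean-square error of the predicted exchange energies in the specimen. The quantity $D$ vanishes for $\nu=\mu$. It can be small even when $\nu$ is far from $\mu$, as in a metastable phase.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every $N$, every composition and every $\nu$,}
\begin{equation}
\label{eq:main1}
\E_\nu\,Q_\sigma(\hat U-U)\le C\,[g+D(\nu)] .
\end{equation}
\emph{For $\nu=\mu$ and $s>0$, we also have $Q_\sigma(\hat U-U)\le C(g+s)$ with probability at least $1-e^{-s}$.}
\medskip

The second result concerns the interactions themselves. Two sites \emph{interact} if they lie in a common cluster of the model. Let $d$ be the largest number of other sites with which one site interacts. Let $\mathcal B$ be the family of sets of at least two sites that lie within a cluster, and let $\kappa$ be the largest number of members of $\mathcal B$ containing a given pair. For pair interactions $\kappa=1$, whatever their range.

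A site is \emph{mixed} in $\sigma$ if each species $\alpha$ occupies at least $z\pi_\alpha/2$ of its neighbors in $G$. It is \emph{good} if it and all sites interacting with it are mixed. Let $\Xi_\sigma(F)$ be the sum in Eq.~(\ref{eq:xi}) restricted to sets $A$ that contain a good site.

\medskip\noindent
\textbf{Theorem 2.} \emph{If $z\pi_\alpha\ge8k(d+1)$ for every species, then for every $\nu$,}
\begin{equation}
\label{eq:main2}
\E_\nu\,\Xi_\sigma(\hat U-U)\le C\kappa\,[g+D(\nu)] .
\end{equation}
\emph{The factor $\kappa$ can be dropped for the terms with $|A|=k$.}
\medskip

If $G$ is complete, every site is good, so $\Xi_\sigma=\Xi$. The hypothesis then allows each site to interact with a fixed fraction of the cell. In equilibrium we may always choose this $G$, and obtain
\begin{equation}
\label{eq:equil}
\E_\mu\,(\hat\theta-\theta)^{\rm T}\bm\Xi\,(\hat\theta-\theta)\le C\kappa g .
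\end{equation}
For the chain above, this gives $\E(\hat\theta-\theta)^2\le C/N$ at every temperature.

The derivation has six steps. The first three establish inequalities for polynomials of binary variables, and the last three transfer them to the alloy.

\medskip\noindent
\textit{Step 1: Polynomials at arbitrary temperature.}
Let $x$ be a vector of variables $x_i=\pm1$, and let $x^i$ be $x$ with $x_i$ reversed. The derivative $\partial_iF=x_i[F(x)-F(x^i)]/2$ does not depend on $x_i$. Put $w'=2^{k+2}w$. We call $F=\sum_B\tilde F(B)\prod_{i\in B}x_i$ \emph{admissible} if its degree is at most $k$ and $\sum_{B\ni i}|\tilde F(B)|\le w'$ for every $i$. Fixing some variables preserves this property.

In Steps 1--3, $\E$ is the average under $p\propto e^{-f}$ with $f$ admissible. Given the other variables, $x_i$ has mean $m_i=-\tanh\partial_if$ and variance $v_i=1-m_i^2$. Put $\varepsilon_i=x_i-m_i$. Define $W_{ij}=\sum_{B\ni i,j}|\tilde f(B)|$ for $i\ne j$, and $W_{ii}=0$. Since $\tanh$ and $1-\tanh^2$ are 1-Lipschitz,
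\begin{equation}
\label{eq:basic}
c\le v_i\le1,\qquad p(x^i)\le Cp(x),\qquad
|\partial_jm_i|,\,|\partial_jv_i|\le W_{ij},\qquad\sum_jW_{ij}\le kw' .
\end{equation}
For arbitrary functions $F$ and $F'$ we have
\begin{equation}
\label{eq:parts}
\E[\varepsilon_iF]=\E[v_i\partial_iF],\qquad
\partial_i(FF')=F\,\partial_iF'+F'(x^i)\,\partial_iF .
\end{equation}
The first identity follows by averaging over $x_i$ alone. We define
\begin{equation}
S(F)=\sum_i\varepsilon_i\partial_iF,\qquad R(F)=\E\sum_i(\partial_iF)^2 ,
\end{equation}
and note that $\E S(F)=0$.

\medskip\noindent
\textbf{Lemma 1.} \emph{Every polynomial $F$ of degree at most $k$ satisfies}
\begin{equation}
\label{eq:BM}
R(F)\le C\,\E F^2,\qquad\E S(F)^2\le C\,R(F).
\end{equation}

The first inequality is of Bernstein--Markov type, and such inequalities are known for product measures.\cite{kosov} Here no weakness of the coupling is required.

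\smallskip\noindent
\emph{Proof.} Write $a_i=\partial_iF$, $a_{ij}=\partial_i\partial_jF$, $R=R(F)$ and $R_2=\sum_iR(a_i)=\E\sum_{ij}a_{ij}^2$. For $i\ne j$, we apply Eq.~(\ref{eq:parts}) in $x_i$ and then in $x_j$:
\begin{align}
\E[\varepsilon_ia_i\varepsilon_ja_j]
&=\E[v_ia_i\varepsilon_ja_{ij}]-\E[v_ia_i\,a_j(x^i)\,\partial_im_j]\nonumber\\
&=\E\left[v_ja_{ij}\left\{v_ia_{ij}+a_i(x^j)\,\partial_jv_i\right\}\right]-\E[v_ia_i\,a_j(x^i)\,\partial_im_j].
\end{align}
Because $|a_j(x^i)|\le|a_j|+2|a_{ij}|$, this is at most $\E[a_{ij}^2+CW_{ij}(a_i^2+a_j^2+a_{ij}^2)]$. The term with $i=j$ is at most $\E a_i^2$. Summing with Eq.~(\ref{eq:basic}) gives
\begin{equation}
\label{eq:S2}
\E S(F)^2\le C(R+R_2).
\end{equation}
On the other hand, $\E[FS(F)]=\sum_i\E[v_ia_i^2]\ge cR$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}
\label{eq:interp}
R^2\le C\,(R+R_2)\,\E F^2 .
\end{equation}
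We now use induction on the degree, the constant case being trivial. Each $a_i$ has lower degree than $F$, so the induction hypothesis gives $R_2\le C\sum_i\E a_i^2=CR$. Equations~(\ref{eq:interp}) and (\ref{eq:S2}) then give the two claims. There are at most $k$ induction steps. \hfill$\square$

\medskip\noindent
\textit{Step 2: Concentration at weak coupling.}
In Steps 2 and 3 we assume in addition that
\begin{equation}
\label{eq:weak}
\sum_jW_{ij}\le\tfrac12\quad\text{for every } i .
\end{equation}
Step 4 will arrange this by conditioning, so it does not restrict the temperature of the alloy.

We use the following theorem of Marton,\cite{marton} in the form proved by G\"otze, Sambale and Sinulis.\cite{gss} Define the influence of $j$ on $i$ as the largest change, in total variation, of the conditional law of $x_i$ when $x_j$ is reversed. Suppose that the matrix of influences has spectral norm at most $1/2$, and that all single-variable conditional probabilities are at least $p_*>0$. Then the logarithmic Sobolev inequality
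\begin{equation}
\label{eq:lsi}
\Ent(\chi^2)\le C_*\sum_i\E(\partial_i\chi)^2
\end{equation}
holds for every function $\chi$, with $C_*$ depending only on $p_*$. Here $\Ent(Y)=\E[Y\log Y]-\E Y\log\E Y$. Our influences are at most $W_{ij}$ and $p_*\ge c$, so the theorem applies with $C_*\le C$.

Put $\chi=e^{Y/2}$ and assign each pair $\{x,x^i\}$ to the point at which $Y$ is larger. Using $p(x^i)\le Cp(x)$, we find
\begin{equation}
\label{eq:mlsi}
\Ent(e^Y)\le C\,\E\Big[e^Y\sum_i\big(Y(x)-Y(x^i)\big)_+^2\Big].
\end{equation}
If $|Y(x)-Y(x^i)|\le1$ everywhere, each pair can instead be assigned to its other point. Equation~(\ref{eq:mlsi}) then also holds with $(Y(x^i)-Y(x))_+$.

We call a vector-valued function $\bm u=(u_\gamma)$ \emph{regular} if $|u_\gamma|$, $\sum_i|\partial_iu_\gamma|$ and $\sum_\gamma|\partial_iu_\gamma|$ are bounded everywhere by a constant $C$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $\bm u$ be regular, $Z=|\bm u|^2$, and $F$ admissible. For $0\le\lambda\le c$,}
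\begin{equation}
\label{eq:mgf}
\log\E e^{\lambda Z}\le2\lambda\E Z,\qquad
\log\E e^{-\lambda Z}\le-\tfrac12\lambda\E Z,\qquad
\log\E e^{\pm\lambda S(F)}\le C\lambda^2R(F).
\end{equation}

\noindent
\emph{Proof.} We use the entropy method,\cite{blm} and for the last bound an argument of Bobkov and G\"otze.\cite{bg} By convexity, $Z(x)-Z(x^i)\le4x_i\,\bm u\cdot\partial_i\bm u$. The matrix $(\partial_iu_\gamma)$ has bounded absolute row and column sums, and hence bounded spectral norm. Therefore
\begin{equation}
\sum_i\big(Z(x)-Z(x^i)\big)_+^2\le CZ .
\end{equation}
Regularity also gives $|Z(x)-Z(x^i)|\le C$.

Let $\psi(\lambda)=\log\E e^{\lambda Z}$. The two versions of Eq.~(\ref{eq:mlsi}), one for each sign of $\lambda$, give $\lambda\psi'-\psi\le C\lambda^2\psi'$ for $|\lambda|\le c$. This says that $(\psi/\lambda)'\le C\psi'$. Since $\psi/\lambda\to\E Z$ at zero, integration gives, for small $\lambda>0$,
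\begin{equation}
\psi(\lambda)\le\frac{\lambda\E Z}{1-C\lambda},\qquad
\psi(-\lambda)\le-\frac{\lambda\E Z}{1+C\lambda}.
\end{equation}
This proves the first two bounds.

For $S=S(F)$, Eq.~(\ref{eq:parts}) gives
\begin{equation}
\partial_jS=a_j+y_j-\sum_ia_i\partial_jm_i,\qquad
y_j(x)=\sum_i\varepsilon_i(x^j)a_{ij}(x)=S(a_j)(x^j).
\end{equation}
Thus $\sum_j(\partial_jS)^2\le CZ$, where now $Z=\sum_j(a_j^2+y_j^2)$. By Eq.~(\ref{eq:basic}) and Lemma~1,
\begin{equation}
\sum_j\E y_j^2\le C\sum_j\E S(a_j)^2\le C\sum_jR(a_j)\le CR(F),
\end{equation}
so $\E Z\le CR(F)$.

We check that the vector $(a_j,y_j)_j$ is regular. Let $V_{ij}$ and $V_{ijl}$ be the sums of $|\tilde F(B)|$ over sets $B$ containing the indicated indices, taken as zero if two indices coincide. Then $|a_j|\le w'$, $|y_j|\le2kw'$, and
\begin{equation}
|\partial_la_j|\le V_{jl},\qquad
|\partial_ly_j|\le2\sum_iV_{ijl}+V_{jl}+\sum_iV_{ij}W_{il}.
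\end{equation}
The sums of the right-hand sides over $j$, or over $l$, are at most $C$.

Equation~(\ref{eq:mlsi}) gives $\Ent(e^{\lambda S})\le C\lambda^2\E[Ze^{\lambda S}]$. Fix a constant $\lambda_0>0$ for which the first bound in Eq.~(\ref{eq:mgf}) holds. The Gibbs variational inequality gives
\begin{equation}
\lambda_0\E[Ze^{\lambda S}]\le\Ent(e^{\lambda S})+\E e^{\lambda S}\,\log\E e^{\lambda_0Z}
\le\Ent(e^{\lambda S})+2\lambda_0\,\E Z\;\E e^{\lambda S}.
\end{equation}
For $C\lambda^2\le\lambda_0/2$ we conclude that $\Ent(e^{\lambda S})\le C\lambda^2R(F)\,\E e^{\lambda S}$. Equivalently, the derivative of $\lambda^{-1}\log\E e^{\lambda S}$ is at most $CR(F)$. Integrating with $\E S=0$, and repeating for $-F$, proves the last bound. \hfill$\square$

\medskip\noindent
\textit{Step 3: Uniformity over the model.}
The error $\hat U-U$ depends on the data, so we need bounds that hold for all possible errors at once. These errors lie in
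\begin{equation}
K=\{\Delta=U_{\theta'}:\ \|\Delta\|\le2w\},
\end{equation}
a compact, convex, symmetric body of dimension $g$. We call a function $X\ge0$ \emph{tame} if $\E e^{cX}\le e^{Cg}$. A constant multiple of a tame function is tame, and so is a sum of boundedly many of them, by H\"older's inequality. The symbol $X$ may denote a different tame function at each occurrence, but it never depends on $\Delta$.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $\bm u^\Delta$ and $F^\Delta$ be linear in $\Delta$, and respectively regular and admissible for $\Delta\in K$. Fix $0<\eta\le1$. There is a tame $X$, with constants depending also on $\eta$, such that for all $x$ and all $\Delta\in K$,}
\begin{align}
\tfrac1{16}\E|\bm u^\Delta|^2-X\le|\bm u^\Delta|^2&\le16\,\E|\bm u^\Delta|^2+X,\label{eq:unif1}\\
|S(F^\Delta)|&\le\eta R(F^\Delta)+X.\label{eq:unif2}
\end{align}

\noindent
\emph{Proof.} Write $\mathcal R(\Delta)=\E|\bm u^\Delta|^2$, and for $\tau>0$ let $K_\tau=\{\Delta\in K:\mathcal R(\Delta)\le\tau^2\}$. This is again a symmetric convex body. The standard volume argument gives a set $\mathcal N\subset K_\tau$ of at most $41^g$ points with $K_\tau\subset\mathcal N+K_\tau/20$.

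By Lemma~2 and Markov's inequality, the following two statements hold outside an event of probability at most $2\cdot41^ge^{-c\tau^2}$. First, $|\bm u^{\Delta'}|\le2\tau$ for all $\Delta'\in\mathcal N$. Second, $|\bm u^{\Delta'}|^2\ge\mathcal R(\Delta')/4$ for all $\Delta'\in\mathcal N$ with $\mathcal R(\Delta')^{1/2}\ge19\tau/20$.

Since $|\bm u^\Delta|$ is a seminorm in $\Delta$, the first statement implies that its maximum on $K_\tau$ is at most $(20/19)\,2\tau\le4\tau$. If $\Delta\in K$ has $\mathcal R(\Delta)=\tau^2$, write $\Delta=\Delta'+\Delta''/20$ with $\Delta'\in\mathcal N$ and $\Delta''\in K_\tau$. Then $\mathcal R(\Delta')^{1/2}\ge19\tau/20$, and so
\begin{equation}
|\bm u^\Delta|\ge\frac{19\tau}{40}-\frac{4\tau}{20}\ge\frac\tau4 .
\end{equation}
Any $\Delta\in K$ with $\mathcal R(\Delta)>\tau^2$ can be scaled down to this case. Hence Eq.~(\ref{eq:unif1}) holds on all of $K$ with $16\tau^2$ in place of $X$.

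Let $X$ be the least nonnegative function for which Eq.~(\ref{eq:unif1}) holds. We have shown that $X>16\tau^2$ has probability at most $2\cdot41^ge^{-c\tau^2}$, for every $\tau$. Integrating this tail shows that $X$ is tame.

For Eq.~(\ref{eq:unif2}), define $K_\tau$ and $\mathcal N$ using $R(F^\Delta)$ in place of $\mathcal R$. Lemma~2 with $\lambda=c\eta$ gives $|S|\le\eta\tau^2/2$ on $\mathcal N$, except with probability $2\cdot41^ge^{-c\eta^2\tau^2}$. Then $|S|\le\eta\tau^2$ on $K_\tau$. For $R>\tau^2$, scaling gives $|S|\le\eta\tau\sqrt R\le\eta R$. We conclude as before, and add the two tame functions. \hfill$\square$
\medskip

We need two consequences. The gradient of an admissible polynomial is regular. Applying Eq.~(\ref{eq:unif1}) to it, and Eq.~(\ref{eq:unif2}) with $\eta/16$, we get
\begin{equation}
\label{eq:score}
|S(F^\Delta)|\le\eta\sum_i(\partial_iF^\Delta)^2+X .
\end{equation}
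Next, suppose that the $u_\gamma^\Delta$ are polynomials of degree at most $k$, and that both $(u^\Delta_\gamma)_\gamma$ and $(\partial_ju^\Delta_\gamma)_{j,\gamma}$ are regular. Lemma~1 compares the averages of their squared norms. Applying Eq.~(\ref{eq:unif1}) to each vector then gives
\begin{equation}
\label{eq:higher}
\sum_{j,\gamma}(\partial_ju_\gamma^\Delta)^2\le C\sum_\gamma(u_\gamma^\Delta)^2+X .
\end{equation}

\medskip\noindent
\textit{Step 4: Fixed composition and departure from equilibrium.}
We remove the composition constraint by the familiar device of pairing sites. Mark each bond of $G$ independently with probability $1/(4z)$. Let $M$ consist of the marked bonds that touch no other marked bond. This random matching is independent of $\sigma$ and is used only in the proof.

Each bond touches $2z-2$ others, and $(1-1/(4z))^{2z}\ge1/2$. Hence every bond belongs to $M$ with the same probability $p_0$, and for any set $J$ of $n$ disjoint bonds,
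\begin{equation}
\label{eq:match}
\tfrac18\le zp_0\le\tfrac14,\qquad\Pr(J\subset M)\ge(8z)^{-n}.
\end{equation}

Fix $M$, and group together the configurations that are related by exchanges on bonds of $M$. Within a group, call a bond of $M$ \emph{active} if it carries unlike atoms. Its two arrangements define a variable $x_b=\pm1$. Each group is thus a full cube of binary variables contained in $\Omega$, for any $q$ and any composition.

On this cube, a cluster term $F_A$ depends on at most $k$ variables. It therefore has at most $2^k$ coefficients, each bounded by $\max|F_A|$. It depends on $x_b$ only if $A$ contains an end of $b$. Consequently $U$ and every $\Delta\in K$ are admissible, and $\mu$ conditioned on the cube has the form of Step~1 with $f=U$.

We next reduce to weak coupling by fixing variables. This idea is taken from Ref.~\onlinecite{dddk}; we implement it with the coloring argument of Lov\'asz.\cite{lovasz} Color the active bonds with $L=\lceil2kw'\rceil$ colors, so as to minimize the sum of $W_{bb'}$ over pairs of equal color. Each bond then has total weight at most $kw'/L\le1/2$ to its own color, since otherwise recoloring it would lower the sum.

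Fixing all variables except those of color $\ell$ gives a \emph{face} of the cube, on which Eq.~(\ref{eq:weak}) holds. For a bond of that color, $m_b$ and $\varepsilon_b$ are the same on the face as on the cube. For each $M$ and $\ell$, the faces of all the cubes partition $\Omega$.

Let $X_{M,\ell}$ be a function on $\Omega$ that is tame on each of these faces, with common constants. On a face $\mathcal F$ with $\nu(\mathcal F)>0$, let $p$ and $\nu_{\mathcal F}$ be the conditional laws of $\mu$ and $\nu$. Writing $\KL$ for relative entropy, the Gibbs variational inequality and Eq.~(\ref{eq:lsi}) give
\begin{equation}
c\,\E_{\nu_{\mathcal F}}X_{M,\ell}\le Cg+\KL(\nu_{\mathcal F}\|p)
\le Cg+C\sum_{b\ \text{of color}\ \ell}\E_p\Big(\nabla_b\sqrt{\nu_{\mathcal F}/p}\Big)^2 .
\end{equation}
On the face, $\nu_{\mathcal F}/p=\varphi\,\mu(\mathcal F)/\nu(\mathcal F)$. Multiplying by $\nu(\mathcal F)$ and summing over faces and colors, we obtain
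\begin{equation}
\sum_\ell\E_\nu X_{M,\ell}\le Cg+C\sum_{b\in M}\E_\mu(\nabla_b\sqrt\varphi)^2 .
\end{equation}
Finally we average over $M$. The function $\bar X=\E_M\sum_\ell X_{M,\ell}$ satisfies
\begin{equation}
\label{eq:Xbar}
\E_\nu\bar X\le C[g+D(\nu)],\qquad\E_\mu e^{c\bar X}\le e^{Cg}.
\end{equation}
The second bound follows from tameness and the convexity of the exponential.

\medskip\noindent
\textit{Step 5: Proof of Theorem 1.}
Put $\Delta=\hat U-U\in K$. Every exchange energy allowed in Eq.~(\ref{eq:est}) lies in $[-4w,4w]$. On this interval the second derivative of $\log(1+e^{-y})$ is at least $2c_0$, where $c_0=1/(8\cosh^22w)$. Taylor's formula and $\Phi(\hat\theta)\le\Phi(\theta)$ give
\begin{equation}
\label{eq:taylor}
c_0Q_\sigma(\Delta)\le\mathcal S(\Delta):=\frac1z\sum_{b\in G}\frac{\nabla_b\Delta}{1+e^{\nabla_bU}} .
\end{equation}
On an active bond, $\nabla_b\Delta=-2x_b\partial_b\Delta$ and $1/(1+e^{\nabla_bU})=x_b\varepsilon_b/2$. A bond carrying like atoms contributes nothing. Therefore
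\begin{equation}
zp_0\,\mathcal S(\Delta)=-\E_M\sum_{b\ \text{active}}\varepsilon_b\partial_b\Delta,\qquad
zp_0\,Q_\sigma(\Delta)=4\,\E_M\sum_{b\ \text{active}}(\partial_b\Delta)^2 .
\end{equation}
We split the sums by color and apply Eq.~(\ref{eq:score}) on each face, with $F^\Delta$ the restriction of $\Delta$ and $\eta=2c_0$. This gives $|\mathcal S(\Delta)|\le c_0Q_\sigma(\Delta)/2+8\bar X$. Equation~(\ref{eq:taylor}) now yields
\begin{equation}
Q_\sigma(\hat U-U)\le16\bar X/c_0 ,
\end{equation}
and both claims follow from Eq.~(\ref{eq:Xbar}). Since $g\ge1$, it is enough to minimize $\Phi$ to within an additive error of one. \hfill$\square$

\medskip\noindent
\textit{Step 6: Proof of Theorem 2.}
We first show that single exchanges control multiple exchanges. For $J\subset M$, let $\nabla_J=\prod_{b\in J}\nabla_b$ and $\partial_J=\prod_{b\in J}\partial_b$. Put
\begin{equation}
P_n=\sum_{J\subset M,\ |J|=n}[\nabla_J\Delta(\sigma)]^2 .
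\end{equation}
Only sets of active bonds contribute, and for these $|\nabla_J\Delta|=2^n|\partial_J\Delta|$.

Fix $n\ge1$ and a face of color $\ell$. Take $u_J=\partial_J\Delta$, where $J$ runs over all sets of $n$ active bonds, of any colors. The vectors $(u_J)$ and $(\partial_ju_J)$ are regular: their entries are at most $w'$, and the absolute row and column sums of their derivative matrices are at most $k2^kw'$. Applying Eq.~(\ref{eq:higher}) and summing over colors gives $P_{n+1}\le CP_n+\sum_\ell X_{M,\ell}$. We iterate this bound and use $\E_MP_1\le Q_\sigma(\Delta)$, obtaining
\begin{equation}
\label{eq:Pn}
\E_M\sum_{n=2}^kP_n\le CQ_\sigma(\Delta)+\bar X ,
\end{equation}
where $\bar X$ again satisfies Eq.~(\ref{eq:Xbar}).

We next relate multiple exchanges to interactions. For a set $B$ of sites and any assignment $\zeta$ of species to sites, define
\begin{equation}
T_B(\zeta)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\,\Delta(\zeta\text{ on }B',\ \sigma\text{ elsewhere}).
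\end{equation}
M\"obius inversion gives $\Delta(\zeta)=\sum_BT_B(\zeta)$. The function $T_B$ depends only on the values of $\zeta$ in $B$, and it vanishes if $\zeta_i=\sigma_i$ for some $i\in B$. Only clusters containing $B$ contribute to it.

Let $B=\{i_1,\dots,i_n\}\in\mathcal B$ consist of mixed sites, and let $\zeta_i\ne\sigma_i$ on $B$. For $s=1,\dots,n$ in turn, choose a neighbor $j_s$ of $i_s$ in $G$ that carries the species $\alpha=\zeta_{i_s}$. We require that $j_s$ neither equals nor interacts with a site of $B$ or an earlier $j_{s'}$. At most $2k(d+1)\le z\pi_\alpha/4$ sites are excluded, so at least $z\pi_\alpha/4$ choices remain.

Let $J$ be the set of the $n$ bonds $\{i_s,j_s\}$. A cluster contributes to $\nabla_J\Delta$ only if it meets all of these bonds. Since $n\ge2$, such a cluster contains no $j_s$, and so it contains $B$. On these clusters the exchanges simply replace $\sigma_{i_s}$ by $\zeta_{i_s}$. Hence $\nabla_J\Delta(\sigma)=T_B(\zeta)$.

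Moreover, $J$ determines $B$, as the set of endpoints that interact with another endpoint, and it then determines $\zeta$ on $B$. No $J$ is counted twice, and Eq.~(\ref{eq:match}) gives
\begin{equation}
\label{eq:TB}
\E_MP_n\ge32^{-n}\sum_{\substack{B\in\mathcal B,\ |B|=n\\ \text{all sites mixed}}}\E_\pi T_B^2 .
\end{equation}

Now let $A$ have at least two sites and contain a good site. Then $\Delta^A=\sum_{B\in\mathcal B,\,B\supset A}(T_B)^A$. This sum has at most $\kappa$ terms, and at most one if $|A|=k$. Every $B$ in it consists of mixed sites. The Cauchy--Schwarz inequality and the orthogonality relation $\sum_A\E_\pi[(T_B)^A]^2=\E_\pi T_B^2$ give
\begin{equation}
\Xi_\sigma(\Delta)\le\kappa\sum_{\substack{B\in\mathcal B\\ \text{all sites mixed}}}\E_\pi T_B^2
\le C\kappa\,[Q_\sigma(\Delta)+\bar X].
\end{equation}
Taking $\Delta=\hat U-U$ and using Theorem~1 completes the proof. \hfill$\square$

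\medskip\noindent
\textit{Optimality.}
We now show that both terms in Eq.~(\ref{eq:main2}) are necessary. Take an equiatomic binary alloy with $\sigma_i=\pm1$, the complete graph $G$, $k\ge2$ and $g\le N/k$. Choose $g$ groups of $n_0=\lfloor N/(kg)\rfloor$ clusters, each of $k$ sites and all mutually disjoint. Let $h_r$ be the sum of the spin products over group $r$. Then $\|U_\theta\|=\max_r|\theta_r|$, $\Xi(U_\theta)=n_0|\theta|^2$, $n_0g\ge N/(2k)$ and $\kappa\le2^k$. Theorem~2 applies when $N>16k^2$. We claim that for $0\le D_0\le N$, \emph{every} estimator satisfies
\begin{equation}
\label{eq:lower}
\sup_{\|U\|\le w,\ D(\nu)\le D_0}\E_\nu\,\Xi(\hat U-U)\ge c\,(g+D_0).
\end{equation}

For the first term we use the usual information argument. Let the $\theta_r=\pm\delta$ have independent fair signs, let $\nu=\mu$, and let $\mu_0$ be the uniform distribution on $\Omega$. An exchange changes $U$ by at most $4\delta$. When sites are revealed one at a time under $\mu_0$, the conditional laws for the two values of the next site can be coupled by one exchange. The martingale of conditional means of $U$ therefore has increments at most $4\delta$. The Jensen and Azuma--Hoeffding inequalities give
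\begin{equation}
\KL(\mu\|\mu_0)\le\log\E_{\mu_0}(\mu/\mu_0)^2\le\log\E_{\mu_0}e^{-2(U-\E_{\mu_0}U)}\le CN\delta^2 .
\end{equation}
With $\delta^2=cg/N$, the mutual information $I(\theta;\sigma)$ is thus at most $g/8$. Independence of the signs implies $\sum_rI(\theta_r;\sigma)\le g/8$.

If sign $r$ is guessed wrongly with probability $e_r$, the Fano and Pinsker inequalities give $I(\theta_r;\sigma)\ge2(1/2-e_r)^2$. The mean of the $e_r$ is therefore at least $1/4$. Each wrong sign costs at least $n_0\delta^2$, so the expected error is at least $n_0g\delta^2/4\ge cg$.

For the second term take $\nu=\mu_0$ and $\theta=\pm(\delta,\dots,\delta)$ with $\delta\le1$. For either sign,
\begin{equation}
D(\mu_0)=\frac1z\sum_b\E_{\mu_0}\big(e^{\nabla_bU/2}-1\big)^2\le CN\delta^2 ,
\end{equation}
which is at most $D_0$ when $\delta^2=cD_0/N$. The data have the same distribution in the two cases. For one of them the expected error is at least $n_0g\delta^2\ge cD_0$. The larger of the two lower bounds gives Eq.~(\ref{eq:lower}).

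\medskip\noindent
\textit{Annealed specimens.}
Let the alloy evolve from an arbitrary initial state by exchanges on the bonds of $G$. Suppose that the rates $\omega_b(\sigma)$ obey detailed balance with respect to $\mu$, and choose the time unit so that $\omega_b\ge1/z$. The rates need not be known. The distribution $\nu_s=\varphi_s\mu$ at time $s$ satisfies
\begin{equation}
-\frac{d}{ds}\KL(\nu_s\|\mu)=\frac12\sum_b\E_\mu[\omega_b\,\nabla_b\varphi_s\,\nabla_b\log\varphi_s]\ge2D(\nu_s),
\end{equation}
because $(y-y')(\log y-\log y')\ge4(\sqrt y-\sqrt{y'})^2$. Thus $D$ is at most half the rate of entropy production.

Since $|U|\le Nw$, the initial relative entropy is at most $N(\log q+2w)$. Integrating in time, as is done in the theory of hydrodynamic limits\cite{gpv} and of locally stationary distributions,\cite{liu} gives $\int_0^tD(\nu_s)\,ds\le CN\log q$. If the single snapshot is taken at an independent, uniformly distributed time in $[0,t]$, Theorem~1 yields
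\begin{equation}
\label{eq:anneal}
\frac1N\,\E\,Q_\sigma(\hat U-U)\le C\left(\frac gN+\frac{\log q}{t}\right).
\end{equation}
The annealing time needed for a given accuracy is therefore independent of $N$. The equilibrium bound is matched once $t\ge(N/g)\log q$, even if equilibration takes exponentially long.

The interactions can also be recovered when only nearest neighbors exchange. Let the model be finite-range and translation invariant on a periodic Bravais lattice. Choose for $G$ a graph of fixed range, large enough for Theorem~2.

An exchange on $G$ is a product of boundedly many nearest-neighbor exchanges along a path. Each of them permutes $\Omega$ and changes $\mu(\sigma)$ by a factor of at most $e^{4w}$. Each nearest-neighbor bond lies on boundedly many of these paths. The Cauchy--Schwarz inequality along the paths then bounds $D$ for $G$ by a constant times $D$ for the nearest-neighbor graph.

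Let $\rho(\sigma)$ be the fraction of good sites, which can be read from the snapshot. By translation invariance, $\sum_{A\ni i,\,|A|\ge2}\E_\pi(\Delta^A)^2/|A|=\Xi(\Delta)/N$ for every site $i$. Summing over good sites gives $\Xi_\sigma\ge\rho\,\Xi$, and hence
\begin{equation}
\label{eq:kawasaki}
\E\left[\rho(\sigma)\,\frac{(\hat\theta-\theta)^{\rm T}\bm\Xi\,(\hat\theta-\theta)}N\right]
\le C'\kappa\left(\frac gN+\frac{\log q}t\right).
\end{equation}
Here $C'$ depends also on the lattice and on the range of $G$, but not on $N$, $t$ or the initial state. The factor $\rho$ discounts specimens that consist mainly of large unmixed domains.

\medskip\noindent
\textit{Truncated expansions.}
Finally, let the specimen be in equilibrium for a PES $U_*$ with $\|U_*\|\le w$ that lies outside the model. It may contain clusters of any size. Since $\nu$ is arbitrary in Theorem~1, we may apply the theorem with any $U=U_\theta$ of width at most $w$. In this case
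\begin{equation}
D(\nu)=\frac1z\sum_b\E_\nu\big(e^{\nabla_b(U_\theta-U_*)/2}-1\big)^2\le C\,\E_\nu Q_\sigma(U_\theta-U_*).
\end{equation}
The triangle inequality for $Q_\sigma^{1/2}$ then gives
\begin{equation}
\E_\nu Q_\sigma(\hat U-U_*)\le C\Big[g+\min_{\|U_\theta\|\le w}\E_\nu Q_\sigma(U_\theta-U_*)\Big].
\end{equation}
Up to a constant factor and the statistical term $g$, one snapshot does as well as the best expansion in the chosen clusters.

These results have three limitations. First, Eq.~(\ref{eq:est}) reads the atomic configuration, whereas the linear map needs only $g$ correlations; inversion from such correlations alone is computationally hard on general graphs.\cite{montanari} Second, the constants grow rapidly with $k$ and $w$. We have not optimized them or the factor $\kappa$, and we report no numerical test. Third, Eqs.~(\ref{eq:anneal}) and (\ref{eq:kawasaki}) are averages over the observation time. We do not prove them at each fixed time, or claim that the rate $1/t$ is optimal.

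\section{Conclusions}

One atomic configuration at fixed composition suffices to predict a multibody PES at any positive temperature. The virtual-exchange estimate has mean-square error $O((g+D)/N)$ per site in the exchange energies. Under the conditions of Theorem~2, the same bound holds for the interactions in the norm given by the CDOS covariance, and its dependence on $g$, $D$ and $N$ cannot be improved in general. The estimate is free of the nonvanishing error of the linear map. It also remains valid for a specimen that has been annealed for a size-independent time and has not reached equilibrium.

\end{document}
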